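# A criterion for the accessibility of 2-filtered bicolimits of categories

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous montrons que la stabilité des catégories accessibles par colimites filtrantes est indépendante de ZFC, sous réserve de la consistance de grands cardinaux. Ceci répond aux questions de Paré et Rosický. Pour les diagrammes de foncteurs fidèles, cette stabilité équivaut à un principe de commutation entre limites et colimites d'ensembles. Ce principe est faux dans $L$, et il est compatible avec l'absence de cardinaux inaccessibles. Pour les diagrammes quelconques, une classe propre de cardinaux presque fortement compacts suffit.

**Introduction.**

We prove that the closure of accessible categories under directed colimits is independent of ZFC, granted the consistency of large cardinals. For diagrams of faithful functors we find the exact hypothesis: each small directed colimit of sets must commute with all sufficiently codirected limits.

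In [PR] Paré and Rosický prove that a directed colimit of accessible full embeddings is accessible. They prove the same for all accessible embeddings if there are arbitrarily large strongly compact cardinals. They leave three questions open, which we answer as follows.

1. *Is set theory necessary for their second result?* It is. The result is equivalent to the commutation principle above (2.6, 2.7). This principle has large cardinal strength (2.8), but does not imply that an inaccessible cardinal exists (3.8).
2. *Does the accessibility of $\mathbf{Set}^{<\omega}$, the category of eventually constant sequences of sets, depend on set theory?* It does. If $V=L$ this category is not accessible, and the chain that defines it has no bicolimit among accessible categories (2.8).
3. *What happens for general directed colimits?* Their accessibility is also independent. All 2-filtered bicolimits are accessible if there is a proper class of almost strongly compact cardinals (3.4). In ZFC, all directed colimits are accessible if and only if all reduced powers of $\mathbf{Set}$ are (3.5).

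The method comes from the construction LL of Dubuc and Street [DS]. There an arrow of the bicolimit is a premorphism, and an equation is a homotopy. Each is located by finitely many cells of the index 2-category, and so finite diagrams descend to a single stage. Since the possible locations form a set, one can also try to make them constant on a cofinal part of a highly directed diagram. Accessibility turns on whether this can be done.

The ultrafilter argument in section 3 extends that of [PR] from arrows to equations. The set theoretic results that we quote are due to Lambie-Hanson, Lücke and others, and are stated where they are used. We do not know whether the commutation principle suffices for functors that are not faithful.

## 1. Accessible categories and the construction LL

We work in ZFC, with classes for large categories. The letters $\kappa,\mu,\nu,\theta$ denote uncountable regular cardinals. We write $\mathcal{A}cc$ for the 2-category of accessible categories, accessible functors and natural transformations. We use 2-filteredness in Kennison's form [K], which is equivalent to that of [DS].

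**1.1 Definition.** A non-empty 2-category is *2-filtered* if the following hold.

BF0. Any two objects admit arrows into a common object.

BF1. For parallel arrows $f,g$ there are $w$ and an invertible 2-cell $wf\cong wg$.

BF2. For parallel 2-cells $\alpha,\beta$ there is $w$ with $w\alpha=w\beta$.

Throughout, $\mathcal A$ is a small 2-filtered 2-category with $|\mathcal A|$ arrows, and $F:\mathcal A\to\mathcal{A}cc$ is a 2-functor. We write $ux$ for $F(u)(x)$.

**Construction LL**

We recall from [DS] the bicolimit $\mathcal L(F)$ of $F$ among all categories. Its objects are the pairs $\lambda_Ax=(x,A)$ with $x\in FA$. A *premorphism* $(x,A)\to(y,B)$ is a triple $(u,\xi,v)$ with $u:A\to C$, $v:B\to C$ and $\xi:ux\to vy$. A *homotopy* from $(u_1,\xi_1,v_1)$ to $(u_2,\xi_2,v_2)$ consists of arrows $w_1,w_2$ and invertible 2-cells $\alpha:w_1v_1\cong w_2v_2$, $\beta:w_1u_1\cong w_2u_2$ such that
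$$\alpha y\circ w_1\xi_1=w_2\xi_2\circ\beta x .$$
The arrows of $\mathcal L(F)$ are homotopy classes of premorphisms. The functors $\lambda_A$ form a universal pseudocone. When $\mathcal A$ is a directed poset, $\mathcal L(F)$ is equivalent to the ordinary colimit.

**1.2 Notation.** For $x,y\in FA$ and $\xi:ux\to uy$ we write $[u,\xi]:\lambda_Ax\to\lambda_Ay$ for the class of $(u,\xi,u)$. We write $D_A$ for the set of arrows with domain $A$, preordered by $u\preceq u'$ if $u'\cong wu$ for some $w$. It is directed, by BF0 and BF1.

To *advance along* $u:A\to C$ is to replace each object $\lambda_Ax$ under discussion by the isomorphic object $\lambda_C(ux)$, and then to rename $C$ as $A$. This turns $[u,\xi]$ into $\lambda_A\xi$. By BF0, any two objects can be advanced to a common stage.

**1.3 Lemma.** *Let $x,y\in FA$.*

i) *$[u,\xi']\circ[u,\xi]=[u,\xi'\xi]$ and $[wu,w\xi]=[u,\xi]$.*

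ii) *If $u\preceq u'$, each arrow $[u,\xi]$ has the form $[u',\xi']$.*

iii) *Each arrow $\lambda_Ax\to\lambda_Ay$ has the form $[u,\xi]$.*

iv) *$[u,\xi]=[u,\xi']$ if and only if $w\xi=w\xi'$ for some $w$.*

*Proof.* Part i) follows from the construction. For ii), conjugate $w\xi$ by the 2-cell $wu\cong u'$. For iii), given $(u,\xi,v)$, take $\gamma:wv\cong wu$ by BF1 and use $[wu,\gamma y\circ w\xi]$.

For iv), take a homotopy $(w_1,w_2,\alpha,\beta)$. By BF1 and BF2, after composing with a further arrow we have $\alpha=\beta=\gamma u$ for an invertible $\gamma:w_1\cong w_2$. The homotopy equation and the naturality of $\gamma$ then give $w_1\xi=w_1\xi'$. The converse follows from i). ∎

**Some lemmas on accessible categories**

We use the following facts from [AR, 1.21 and Chapter 2].

A1. For any set of accessible functors there are arbitrarily large $\nu$ such that their domains and codomains are $\nu$-accessible, and the functors preserve $\nu$-filtered colimits and $\nu$-presentable objects. We call such a $\nu$ *adapted* to the set. Adapted to $F$ means adapted to all the functors $Fu$.

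A2. For each $\nu$ there are arbitrarily large $\mu$ with this property: every $\nu$-accessible category is $\mu$-accessible, and each of its $\mu$-presentable objects is a retract of a $\mu$-small $\nu$-directed colimit of $\nu$-presentable objects.

A3. Existence and preservation of $\nu$-filtered colimits can be tested on $\nu$-directed posets. In an accessible category every object is presentable and idempotents split.

We also use two elementary remarks. If a $\nu$-directed poset is covered by fewer than $\nu$ subsets, then one of them is cofinal, and hence $\nu$-directed. A functor from a filtered category to a poset is final if its image is cofinal.

**1.4 Lemma.** *Let $\nu$ be adapted to $F$, and let $z\in FB$ be $\nu$-presentable. For every $A$, the functor $\mathcal L(F)(\lambda_Bz,\lambda_A-)$ preserves $\nu$-filtered colimits.*

*Proof.* By advancing we may assume $B=A$. Let $y=\operatorname{colim}y_m$ be a $\nu$-filtered colimit in $FA$. Given $[u,\xi]:\lambda_Az\to\lambda_Ay$, the arrow $\xi$ factors through some $uy_m$, because $uz$ is $\nu$-presentable.

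Suppose that two arrows $\lambda_Az\to\lambda_Ay_m$ become equal in $\lambda_Ay$. Write them as $[u,\xi]$ and $[u,\xi']$. By 1.3 iv), for some $w$ the arrows $w\xi,w\xi'$ become equal in $wuy$. They therefore become equal in some $wuy_{m'}$. ∎

**1.5 Proposition.** *The 2-functor $F$ has a bicolimit in $\mathcal{A}cc$ if and only if $\mathcal L(F)$ is accessible. In that case $\lambda$ is this bicolimit.*

*Proof.* Suppose that $\mathcal L(F)$ is $\mu$-accessible. Choose $\nu\ge\mu$ adapted to $F$, so large that each $\mu$-presentable $Z$ is isomorphic to some $\lambda_Bz$ with $z$ $\nu$-presentable. The functors $\mathcal L(F)(Z,-)$ for these $Z$ preserve $\nu$-filtered colimits and jointly reflect isomorphisms. By 1.4, each $\lambda_A$ preserves $\nu$-filtered colimits.

Now let $H$ be a functor from $\mathcal L(F)$ to an accessible category, with all $H\lambda_A$ accessible. Choose $\kappa$ adapted to all $\lambda_A$ and $H\lambda_A$. The restriction of $H$ to the $\kappa$-presentable objects extends to a functor $H'$ preserving $\kappa$-filtered colimits [AR, 2.26], and there is a canonical comparison $H'\to H$. Write $x\in FA$ as a $\kappa$-filtered colimit of $\kappa$-presentable objects $x_m$. Both $H$ and $H'$ preserve the colimit $\lambda_Ax=\operatorname{colim}\lambda_Ax_m$, and they agree on its terms. So $H\cong H'$ is accessible, and $\lambda$ is a bicolimit in $\mathcal{A}cc$.

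Conversely, let $\mathcal K$ be a bicolimit in $\mathcal{A}cc$, with comparison functor $\Phi:\mathcal L(F)\to\mathcal K$. Composition with $\Phi$ is an equivalence from the accessible functors $\mathcal K\to\mathbf{Set}$ to the functors $\mathcal L(F)\to\mathbf{Set}$ that are accessible on each $FA$. By 1.4, for each $Z$ we have $\mathcal L(F)(Z,-)\cong H_Z\Phi$ with $H_Z$ accessible. For accessible $P$,
$$\operatorname{Nat}(H_Z,P)\cong\operatorname{Nat}(\mathcal L(F)(Z,-),P\Phi)\cong P\Phi Z .$$
By the Yoneda lemma $H_Z\cong\mathcal K(\Phi Z,-)$, and the resulting isomorphism $\mathcal L(F)(Z,-)\cong\mathcal K(\Phi Z,\Phi-)$ sends identity to identity. Thus $\Phi$ is full and faithful.

Let $K\in\mathcal K$, and choose $\kappa$ adapted to all $\Phi\lambda_A$ with $K$ $\kappa$-presentable. Let $Q\subset\mathcal K(K,-)$ consist of the arrows that factor through some $\Phi\lambda_Az$ with $z$ $\kappa$-presentable. It is the image of a small coproduct of representables, so it is accessible. Its inclusion becomes invertible on composing with $\Phi$, hence is invertible. So $K$ is a retract of some $\Phi Z$. By 1.3, each idempotent of $\mathcal L(F)$ comes from an idempotent at some stage, and so splits. Therefore $\Phi$ is an equivalence. ∎

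**The criterion**

**1.6 Definition.** Let $\nu>|\mathcal A|$ be adapted to $F$. We consider two axioms.

AC1. Let $I$ be a $\nu$-directed poset, $Y:I\to FA$ a diagram, and $\gamma_i:Y_i\to z$ arrows such that the $\lambda_A\gamma_i$ form a cocone. Then for some $w$ the $w\gamma_i$ form a cocone on a cofinal subset of $I$.

AC2. There is $\theta$ with this property. For each $\theta$-directed poset $I$ and each $X:I\to\mathcal L(F)$, there are an object $A$, a small $\nu$-filtered category $M$, a final functor $q:M\to I$, and $Y:M\to FA$ with $\lambda_AY\cong Xq$.

**1.7 Lemma.** *Under AC1, each $\lambda_A$ preserves $\nu$-filtered colimits.*

*Proof.* Let $k_i:Y_i\to c$ be a $\nu$-directed colimit in $FA$, and let $g_i:\lambda_AY_i\to Z$ be a cocone. Advancing preserves this colimit, so we may assume $Z=\lambda_Az$. Write $g_i=[u_i,\gamma_i]$. On a cofinal subset $u_i$ has a constant value. After advancing along it, $g_i=\lambda_A\gamma_i$ on that subset. Axiom AC1 then gives $\xi:wc\to wz$ with $[w,\xi]\circ\lambda_Ak_i=g_i$ for cofinally many $i$, hence for all $i$.

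For uniqueness, let $[u,\xi]$ and $[u,\xi']$ have the same composite with each $\lambda_Ak_i$. There are $w_i$ with $w_i(\xi\circ uk_i)=w_i(\xi'\circ uk_i)$. On a cofinal subset $w_i$ has a constant value $w$. The corresponding arrows $wuk_i$ are jointly epimorphic, so $w\xi=w\xi'$. ∎

**1.8 Theorem.** *If AC1 and AC2 hold, then $\mathcal L(F)$ is accessible.*

*Proof.* With the notation of AC2, Lemma 1.7 shows that $\lambda_A(\operatorname{colim}Y)$ is a colimit of $X$. So $\mathcal L(F)$ has $\theta$-directed colimits. If $z\in FB$ is $\nu$-presentable, then 1.4 and finality give
$$\mathcal L(F)(\lambda_Bz,\operatorname{colim}X)\cong\operatorname{colim}_M\mathcal L(F)(\lambda_Bz,Xq)\cong\operatorname{colim}_I\mathcal L(F)(\lambda_Bz,X).$$
Thus $\lambda_Bz$ is $\theta$-presentable.

Choose $\mu\ge\theta,\nu$ as in A2, and let $x\in FA$ be $\mu$-presentable. By 1.7, $\lambda_Ax$ is a retract of a $\mu$-small colimit of $\theta$-presentable objects, so it is $\mu$-presentable. Up to isomorphism these objects $\lambda_Ax$ form a set. By 1.7 again, every object of $\mathcal L(F)$ is a $\mu$-directed colimit of them. ∎

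## 2. Diagrams of faithful functors

**2.1 Definition.** Let $D$ be a directed preordered set and $I$ a poset. A *$D$-filtration* of $I$ is a family $(\le_d)_{d\in D}$ of partial orders on $I$ satisfying S1. It is *subadditive* if it also satisfies S2.

S1. The relations $\le_d$ increase with $d$, and their union is $\le$.

S2. If $i\le j$, $i\le_dl$ and $j\le_dl$, then $i\le_dj$.

The filtration is *bounded* if some $\le_d$ agrees with $\le$ on a cofinal subset of $I$.

For $\nu>|D|$, the principle $\mathrm{SB}(D,\nu)$ says that every subadditive $D$-filtration of a $\nu$-directed poset is bounded. It persists when $\nu$ is increased. We write $\mathrm{SB}(D)$ if it holds for some $\nu$. Replacing $D$ by its associated poset does not affect $\mathrm{SB}(D)$.

When $D$ is a regular cardinal, the unbounded subadditive filtrations are the *strongly unbounded subadditive colorings* of [LH]. The color of a pair $i<j$ is the least $d$ with $i\le_dj$.

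**2.2 Proposition.** *Let $D$ be a directed poset and $\nu>|D|$. Then $\mathrm{SB}(D,\nu)$ holds if and only if the canonical map*
$$\operatorname{colim}_{d}\lim_{i}S(d,i)\longrightarrow\lim_{i}\operatorname{colim}_{d}S(d,i)$$
*is bijective for every $\nu$-directed poset $I$ and every $S:D\times I^{op}\to\mathbf{Set}$.*

*Proof.* The map is always injective. Indeed, if two threads become equal at each $i$, they do so at one and the same stage for cofinally many $i$.

Assume $\mathrm{SB}(D,\nu)$ and take an element of the target. After passing to a cofinal subset, its components have representatives $s_i\in S(d_0,i)$ for a single $d_0$. For $i\le j$, put $i\le_dj$ if $s_i$ and $s_j$ have the same image in $S(e,i)$ for all $e\ge d,d_0$. This is a subadditive filtration. Its boundedness gives a thread at one stage over a cofinal subset, and this thread extends to $I$.

Conversely, take a subadditive filtration. If $i\le_ej$, transitivity and S2 give
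$$h\le_ei\iff h\le_ej\qquad\text{for all }h\le i.\tag{1}$$
Let $S(d,i)$ be the set of families, indexed by $e\ge d$, of subsets of $\{h:h\le i\}$. By (1), the families $(\{h:h\le_ei\})_e$ define an element of the target. A preimage is a family of subsets $B_e\subset I$ such that, for each $i$ and all large $e$,
$$\{h\in B_e:h\le i\}=\{h:h\le_ei\}.$$
One value of $e$ works for all $i$ in a cofinal subset $J$. For $i\le j$ in $J$ we have $i\in B_e$, and hence $i\le_ej$. ∎

The filtrations that arise from diagrams in $\mathcal L(F)$ need not be subadditive. The next lemma removes that hypothesis. The use of traces on small sets comes from Viale's work on covering matrices [V] and from [LH, §2]. Here we need, in addition, that the upper bounds lie in the set we construct.

**2.3 Lemma.** *Assume $\mathrm{SB}(D,\nu)$, and let $\theta>2^\nu$. For any $D$-filtration of a $\theta$-directed poset $I$, there are $d\in D$ and a cofinal subset $B\subset I$ that is $\nu$-directed under $\le_d$.*

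*Proof.* Let $P$ be the $\nu$-directed poset of subsets of $I$ of size less than $\nu$. The *trace* of $i\in I$ on $a\in P$ is the family $(\{h\in a:h\le_ei\})_{e\in D}$. There are at most $2^\nu$ possible traces on $a$. So one of them, say $(t^a_e)_e$, is the trace of every member of a cofinal set $J_a\subset I$.

Let $a\subset b$. Choose $i\le j\le l$ with $i,l\in J_a$ and $j\in J_b$. For all large $e$ we have $i\le_ej\le_el$, and so
$$t^a_e\subset t^b_e\cap a\subset t^a_e .$$
Define $a\sqsubseteq_db$ to mean that $a\subset b$ and $t^b_e\cap a=t^a_e$ for all $e\ge d$. We have just checked that these orders exhaust the inclusion order of $P$. They are increasing, and they satisfy S2.

By hypothesis, some $\sqsubseteq_{d_0}$ agrees with inclusion on a cofinal set $P'\subset P$. For $e\ge d_0$ put $B_e=\bigcup_{a\in P'}t^a_e$. Since $P'$ is directed,
$$B_e\cap a=t^a_e\qquad(a\in P',\ e\ge d_0).$$
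Every $i\in I$ belongs to $B_e$ for all large $e$. To see this, choose $b\in P'$ containing $i$ and $j\in J_b$ above $i$. Then $i\in t^b_e$ as soon as $i\le_ej$.

For $a\in P'$ choose an upper bound $i_a\in J_a$ of $a$, and then $d_a\ge d_0$ with $i_a\in B_{d_a}$. On a cofinal set $P''\subset P'$ the index $d_a$ has a constant value $d$. Put $B=B_d$.

Let $s\subset B$ have size less than $\nu$, and let $i\in I$. Choose $a\in P''$ containing $s\cup\{i\}$. Then $i_a\in B$ and $i\le i_a$. Moreover
$$s\subset B\cap a=t^a_d=\{h\in a:h\le_di_a\}.$$
So $B$ is cofinal in $I$ and $\nu$-directed under $\le_d$. ∎

**2.4 Proposition.** *If every $Fu$ is faithful and $\mathrm{SB}(D_A)$ holds for every $A$, then $\mathcal L(F)$ is accessible.*

*Proof.* Choose $\nu>|\mathcal A|$ adapted to $F$ such that $\mathrm{SB}(D_A,\nu)$ holds for all $A$. By 1.3 iv), $[u,\xi]=[u,\xi']$ implies $\xi=\xi'$. So AC1 holds with $w$ an identity.

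For AC2 take $\theta=(2^\nu)^+$, and let $X:I\to\mathcal L(F)$ be $\theta$-directed, with transition arrows $X_{ij}$. After passing to a cofinal subset, $X_i=\lambda_Ax_i$ for a single $A$. For $i\le j$ put $i\le_uj$ if $X_{ij}$ has the form $[u,\xi_{ij}]$. By 1.3 this is a $D_A$-filtration.

Lemma 2.3 gives $u:A\to C$ and a cofinal set $B$ such that $M=(B,\le_u)$ is $\nu$-directed. The arrows $\xi_{ij}$ are unique, so they define a functor $Y:M\to FC$. The inclusion $q:M\to I$ is final, and $\lambda_CY\cong Xq$. Now apply 1.8. ∎

**Eventually constant families**

Let $D$ be a directed poset. Let $\mathcal K_d$ be the category of $D$-indexed families of sets, and of families of functions, that are constant on $\{e:e\ge d\}$. It is a power of $\mathbf{Set}$. For $d\le d'$ the inclusion $\mathcal K_d\subset\mathcal K_{d'}$ preserves colimits, so it is an accessible embedding. We write $\mathbf{Set}^{<D}$ for the union of the $\mathcal K_d$. The case $D=\omega$ is [PR, Example 3.3].

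**2.5 Proposition.** *If $\nu>|D|$ and $\mathbf{Set}^{<D}$ has $\nu$-directed colimits, then $\mathrm{SB}(D,\nu)$ holds.*

*Proof.* If $D$ has a greatest element, every filtration is bounded. Otherwise, evaluation at $e\in D$ has a right adjoint, which sends a set to the family having that set at $e$ and a point elsewhere. So colimits in $\mathbf{Set}^{<D}$ are preserved by each evaluation.

Take a subadditive filtration of a $\nu$-directed poset $I$. Let $\chi_e(h,i)\in\mathbb Z/2$ be $1$ if $h\le_ei$, and $0$ otherwise. Let $X_i$ be the constant family with value $\{h:h\le i\}\times\mathbb Z/2$. For $i\le j$ define
$$(X_{ij})_e(h,\varepsilon)=\bigl(h,\ \varepsilon+\chi_e(h,i)+\chi_e(h,j)\bigr).$$
These functions are injective, and they compose correctly. By (1), $(X_{ij})_e$ is the inclusion whenever $i\le_ej$. So $X_{ij}$ is eventually constant, and $X$ is a diagram in $\mathbf{Set}^{<D}$.

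Let $g_i:X_i\to C$ be its colimit. Each $(g_i)_e$ is injective, being a leg of a directed colimit of injections in $\mathbf{Set}$. There are $d$ and a cofinal set $J\subset I$ such that $g_i$ is an arrow of $\mathcal K_d$ for all $i\in J$.

Let $i\le j$ in $J$. In the equation $(g_j)_e(X_{ij})_e=(g_i)_e$, the functions $(g_i)_e$ and $(g_j)_e$ do not depend on $e\ge d$. By injectivity, neither does $(X_{ij})_e$. Hence $(X_{ij})_d$ is the inclusion. Taking $h=i$ gives $\chi_d(i,j)=\chi_d(i,i)=1$, that is, $i\le_dj$. ∎

**2.6 Theorem.** *For a directed poset $D$ the following are equivalent.*

(a) *$\mathrm{SB}(D)$ holds.*

(b) *For some $\nu$, colimits over $D$ commute in $\mathbf{Set}$ with limits over the opposites of $\nu$-directed posets.*

(c) *Every $D$-indexed diagram of accessible categories and faithful accessible functors has an accessible colimit.*

(d) *$\mathbf{Set}^{<D}$ is accessible.*

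(e) *$\mathbf{Set}^{<D}$ has $\nu$-directed colimits for some $\nu$.*

*Proof.* The equivalence of (a) and (b) is 2.2. Clearly (c) implies (d), and (d) implies (e). By 2.5, (e) implies (a).

Assume (a), and take $\mathcal A=D$. Then $D_A=\{e:e\ge A\}$. A subadditive $D_A$-filtration extends to $D$ by taking for $\le_d$ the intersection of the $\le_e$ with $e\ge d,A$. If the extension is bounded, so is the original filtration. Thus $\mathrm{SB}(D_A)$ holds, and 2.4 gives (c). ∎

Together with 2.4 and 1.5, this yields the global statement.

**2.7 Theorem.** *The following are equivalent.*

(a) *$\mathrm{SB}(D)$ holds for every directed poset $D$.*

(b) *Every small 2-filtered bicolimit of accessible categories and faithful accessible functors is accessible.*

(c) *Every small directed colimit of accessible embeddings is accessible.*

(d) *Every small directed diagram of accessible embeddings has a bicolimit in $\mathcal{A}cc$.* ∎

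We now quote two results on square principles.

- If $\square(\kappa)$ holds, there is a $\kappa$-Aronszajn tree with an $\omega$-ascent path [LHL, Theorem 1.1]. Such a path consists of nodes $b_\alpha(m)$ on level $\alpha$, for $\alpha<\kappa$ and $m<\omega$, such that $\alpha<\beta$ implies $b_\alpha(m)<b_\beta(m)$ for all large $m$.
- Let $\kappa\ge\aleph_3$ be regular, with $\eta^{\aleph_0}<\kappa$ for all $\eta<\kappa$. If $\square(\kappa)$ and $\square_\kappa$ both fail, there is an inner model with a proper class of strong cardinals and a proper class of Woodin cardinals [JSSS].

Recall also that $\square_\kappa$ implies $\square(\kappa^+)$, and that $\square_\kappa$ holds for all $\kappa$ in $L$ [J].

**2.8 Corollary.** *If $V=L$, then $\mathbf{Set}^{<\omega}$ fails to have $\nu$-directed colimits for every $\nu$, and the chain $\mathbf{Set}\to\mathbf{Set}^2\to\cdots$ defining it has no bicolimit in $\mathcal{A}cc$. In ZFC, the accessibility of $\mathbf{Set}^{<\omega}$ implies that there is an inner model with a proper class of strong cardinals and a proper class of Woodin cardinals.*

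*Proof.* Assume $\square(\kappa)$ and take an ascent path as above. For $\alpha\le\beta<\kappa$ put $\alpha\le_n\beta$ if $b_\alpha(m)\le b_\beta(m)$ for all $m\ge n$. This is an $\omega$-filtration of $\kappa$. It satisfies S2 because the predecessors of a node form a chain. If it were bounded, the tree would have a cofinal branch.

So $\mathrm{SB}(\omega,\nu)$ implies that $\square(\kappa)$ fails for all regular $\kappa\ge\nu$. The first assertion follows by 2.6 and 1.5. For the second, apply [JSSS] with $\kappa=(2^\nu)^+$. ∎

## 3. Diagrams of arbitrary functors

Without faithfulness, a diagram in $\mathcal L(F)$ may have all its arrows at one stage and yet commute only at unboundedly late stages. So the homotopies must be controlled as well as the premorphisms.

**3.1 Definition** ([BM]). Let $\delta$ be an uncountable cardinal. A cardinal $\rho\ge\delta$ is *$\delta$-strongly compact* if every $\rho$-complete proper filter extends to a $\delta$-complete ultrafilter. It is *almost strongly compact* if it is $\delta$-strongly compact for all uncountable $\delta<\rho$.

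Any cardinal above a $\delta$-strongly compact cardinal is again $\delta$-strongly compact. If $\nu$ is $\delta$-strongly compact, each $\nu$-directed poset carries a $\delta$-complete ultrafilter $U$ containing all the sets $\{j:j\ge i\}$. The members of $U$ are cofinal. "Almost all" refers to $U$, and nested occurrences are read in the order written.

Suppose $\delta>|\mathcal A|$, and choose an arrow of $\mathcal A$ for almost all $i$, almost all $j$, almost all $l$. Then this choice is constant in the same nested sense. To see this, apply $\delta$-completeness to $l$, then to $j$, then to $i$. The same holds with fewer variables.

**3.2 Lemma.** *Let $\nu$ be adapted to $F$ and $\delta$-strongly compact, where $\delta>|\mathcal A|$. Then AC1 holds.*

*Proof.* Take $Y$ and $\gamma_i$ as in AC1, and $U$ as above. For $i\le j$, Lemma 1.3 gives $w_{ij}$ with $w_{ij}(\gamma_jY_{ij})=w_{ij}\gamma_i$. Hence there are $w$ and $J\in U$ such that, for each $i\in J$, we have $w(\gamma_jY_{ij})=w\gamma_i$ for almost all $j$. Given $i\le i'$ in $J$, choose $j$ that works for both. Then
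$$w(\gamma_{i'}Y_{ii'})=w(\gamma_jY_{i'j}Y_{ii'})=w(\gamma_jY_{ij})=w\gamma_i .\qquad∎$$

**3.3 Lemma.** *Let $\nu>|\mathcal A|$ be adapted to $F$, and let $\theta$ be $\nu$-strongly compact. Then AC2 holds with this $\theta$.*

*Proof.* Let $X:I\to\mathcal L(F)$ be $\theta$-directed, and let $U$ be a $\nu$-complete ultrafilter on $I$ as above. After restricting to a member of $U$, we have $X_i=\lambda_Ax_i$ for a single $A$.

Write $X_{ij}=[u_{ij},\xi_{ij}]$. The arrow $u_{ij}$ has a constant value for almost all $i$, almost all $j$. Advance along this value and keep only the corresponding $\xi_{ij}$. We now have $\xi_{ij}:x_i\to x_j$ in $FA$, with $\lambda_A\xi_{ij}=X_{ij}$, for almost all $i$, almost all $j$.

Whenever $\xi_{ij},\xi_{jl},\xi_{il}$ are defined, some arrow $w_{ijl}$ of $\mathcal A$ equalizes $\xi_{jl}\xi_{ij}$ and $\xi_{il}$, by 1.3 iv). Advance along the almost constant value of $w_{ijl}$. Then, for almost all $i$, almost all $j$, almost all $l$, the three arrows are defined and
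$$\xi_{jl}\,\xi_{ij}=\xi_{il}.\tag{2}$$
Let $J\in U$ be the set of $i$ for which (2) holds for almost all $j$, almost all $l$. For $i\in J$, let $J_i\in U$ be the set of $j\in J$ for which (2) holds for almost all $l$.

Define a category $M$ with set of objects $J$. There are arrows $i\to j$ only when $i\le j$. They are the arrows $f:x_i\to x_j$ of $FA$ such that
$$\lambda_Af=X_{ij},\qquad \xi_{jl}f=\xi_{il}\ \text{ for almost all }l .$$
These conditions hold for identities and are stable under composition. Moreover $\xi_{ij}$ is an arrow of $M$ whenever $j\in J_i$.

The category $M$ is $\nu$-filtered. Fewer than $\nu$ objects $i$ admit arrows into any member of the intersection of the sets $J_i$. Given fewer than $\nu$ parallel arrows $f_s:i\to j$, choose $l\in J_j$ with $\xi_{jl}f_s=\xi_{il}$ for all $s$. Then $\xi_{jl}$ is an arrow of $M$ that coequalizes them.

The projection $q:M\to I$ has cofinal image, so it is final. The evident functor $Y:M\to FA$ satisfies $\lambda_AY=Xq$. ∎

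**3.4 Theorem.** *Suppose that there is a proper class of almost strongly compact cardinals. Then every small 2-filtered bicolimit of accessible categories and accessible functors is accessible, and it is the bicolimit in $\mathcal{A}cc$.*

*Proof.* Choose an uncountable $\delta>|\mathcal A|$. Next choose $\nu$ adapted to $F$ above a $\delta$-strongly compact cardinal. Finally choose $\theta$ above a $\nu$-strongly compact cardinal. Apply 3.2, 3.3, 1.8 and 1.5. ∎

By 2.8, the conclusion of 3.4 is false in $L$.

**Reduced powers of the category of sets**

Let $\mathcal F$ be a filter on a set $T$, possibly improper. The *reduced product* of categories $(\mathcal K_t)_{t\in T}$ is the directed colimit of the products $\prod_{t\in S}\mathcal K_t$, for $S\in\mathcal F$, along the projections. If every $\mathcal K_t$ is $\mathbf{Set}$, we call it a *reduced power* of $\mathbf{Set}$.

**3.5 Theorem.** *Every small directed colimit of accessible categories and accessible functors is accessible if and only if every reduced power of $\mathbf{Set}$ is accessible.*

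*Proof.* Necessity is clear. For sufficiency, call a directed diagram in $\mathcal{A}cc$ *good* if its colimit is accessible. By 1.5, a natural transformation with accessible components between good diagrams induces an accessible functor between their colimits.

The 2-category $\mathcal{A}cc$ is closed under small products, inserters, equifiers and inverters [MP, 5.1.6]. The last three constructions commute with directed colimits of categories, because each object or arrow of the result involves only finitely many arrows and equations. Hence good diagrams are closed under inserters, equifiers and inverters formed stage by stage.

(a) *Reduced products of accessible categories are accessible.* If each $\mathcal K_t$ is a power of $\mathbf{Set}$, the reduced product is a reduced power of $\mathbf{Set}$, indexed by the disjoint union of the exponents.

The category of presheaves on a small category $G$ is obtained from $\mathbf{Set}^{\operatorname{ob}G}$ in two steps. An inserter supplies the action of the arrows, and an equifier imposes functoriality. Both involve only accessible functors with values in powers of $\mathbf{Set}$.

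Any accessible category is equivalent, for some $\nu$ and some small $G$, to the category of presheaves $P$ on $G$ whose category of elements is $\nu$-filtered [AR, 2.24 and 2.26]. This condition says that, for each $\nu$-small diagram $E$ in $G$, the function
$$\coprod_{\text{cocones }E\to g}P(g)\longrightarrow\lim PE$$
is surjective. Its image and its codomain are accessible functors of $P$. So the condition defines an inverter of a transformation between accessible functors with values in a power of $\mathbf{Set}$.

These three steps commute with products. Performing them for all $t$ at once proves (a).

(b) *The general case.* Let $F:D\to\mathcal{A}cc$ be a directed diagram. For $n=0,1,2$ put
$$F_n(d)=\prod_{d\le e_0\le\dots\le e_n}F(e_n),$$
with projections as transition functors. The colimit of $F_n$ is a reduced product, so $F_n$ is good by (a).

Let $F'(d)$ be the category of families $(x_e\in F(e))_{e\ge d}$ equipped with isomorphisms $F_{ee'}x_e\cong x_{e'}$ that satisfy the cocycle condition. The diagram $F'$ is obtained from $F_0$ by an inserter and an inverter with values in $F_1$, followed by an equifier with values in $F_2$. So it is good. The functors $F(d)\to F'(d)$ given by $x\mapsto(F_{de}x)_e$ are equivalences, natural in $d$. Hence $F$ is good. ∎

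**Lambie-Hanson's notion of narrow system**

The accessibility of powerful images of accessible functors is equivalent to the hypothesis of 3.4 [BR, BU]. The statements of 2.7 behave differently, as a comparison with [LH] shows.

**3.6 Definition** (Lambie-Hanson). A *system* on a directed poset $I$ consists of disjoint non-empty levels $S_i$, for $i\in I$, and a non-empty set $\mathcal R$ of transitive relations on their union. Each relation strictly raises levels, and two further axioms hold.

NS1. If $x<_Rz$ and $y<_Rz$, and the level of $x$ is at most that of $y$, then $x\le_Ry$.

NS2. For $i<j$ there are $x\in S_i$, $y\in S_j$ and $R\in\mathcal R$ with $x<_Ry$.

The system is *narrow* if $I$ is $\rho^{++}$-directed for some cardinal $\rho$ bounding $|\mathcal R|$ and all $|S_i|$. A *cofinal branch* is a set that meets cofinally many levels and in which, for one fixed $R$, any two elements have a common $\le_R$-upper bound.

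By [LH, Theorem B], if there is a proper class of supercompact cardinals, then there is a class forcing extension in which every narrow system has a cofinal branch. The following observation is made in [LH] for colorings.

**3.7 Proposition.** *If every narrow system has a cofinal branch, then $\mathrm{SB}(D,\rho^{++})$ holds for every infinite $\rho\ge|D|$.*

*Proof.* Given a subadditive filtration, take $S_i=\{i\}$, with the strict parts of the $\le_d$ as relations. Axiom NS1 follows from S2, and NS2 from S1. By S2 again, some $\le_d$ agrees with $\le$ on a cofinal branch. ∎

**3.8 Corollary.** *If a proper class of supercompact cardinals is consistent with ZFC, then it is consistent that the statements of 2.7 hold and that there is no inaccessible cardinal.*

*Proof.* The conclusion of 3.7 holds in Lambie-Hanson's extension. If that model has an inaccessible cardinal, pass to $V_\kappa$ for the least one. This is a model of ZFC without inaccessible cardinals. It contains every subset of each of its posets, so the conclusion of 3.7 remains true there. Apply 2.7. ∎
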